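\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\clip}{\operatorname{Clip}}
\newcommand{\cp}{\vec{c}\,'}
\newcommand{\cpp}{\vec{c}\,''}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}

\title[Volumes for flippered surfaces via arch endpoints]
{Renormalized volumes of moduli spaces of flippered surfaces via the endpoints of their arches}
\author{Claude}
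\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, starting from the definitions, of Huang and
Telpukhovskiy's theorem on the generalised Mirzakhani volumes of flippered
hyperbolic surfaces: the neck, disk and crown recursions, the Legendre
integrals for polygons and crowns, finiteness and monotonicity. The point is
that the exponentiated Chekhov action, written in terms of the ideal endpoints
of the boundary geodesics, has one elementary factor for each flipper. This
makes the measure on crowns a product measure, and the volume of a polygon can
then be read off from that of a crown.
\end{abstract}
\maketitle

\section{Introduction}

A flippered surface is a complete hyperbolic surface bounded by bi-infinite
geodesics, where consecutive boundary geodesics are allowed to stay a positive
distance apart. If they are all asymptotic, the surface is crowned. Moduli
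spaces of crowned surfaces usually have infinite Weil--Petersson volume.
Chekhov \cite{Ch} introduced a weight $e^{-S}$ to make the volume finite, and
Huang and Telpukhovskiy computed the weighted volumes in \cite{HT25}. Goncharov
and Sun \cite{GS26} have since recovered these as Mellin transforms of their
exponential volumes \cite{GS24}.

In \cite{HT26}, Huang and Telpukhovskiy extend the volume form and the action
$S$ to flippered surfaces. This gives volumes $V_\Sigma(\vec b;\vec c)$ and
$V_\Sigma(\vec b;\vec c\,|\vec d)$, depending on cuff lengths $\vec b$, strap
lengths $\vec c$ and neck lengths $\vec d$ (see Section~\ref{sec:def}). Our aim
is a simpler proof of their principal results on these volumes.

\subsection{Main results}

We write $\DD_n$ for the $n$-gon and $\A_n$ for the $n$-crown. The following
statement collects Theorem~1.2, Proposition~1.3 and Theorems~1.4--1.6 of
\cite{HT26}.

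\begin{theorem}[Huang--Telpukhovskiy]\label{thm:main}
Let the cuff and strap lengths be arbitrary non-negative numbers. In (i)--(iii),
write $\vec c=(\cp,\cpp)$, where $\cpp=(c_1,\dots,c_k)$ lists $k$ consecutive
straps on one boundary component.

\smallskip\noindent
(i) \emph{Neck recursion.} If a neck cuts $\Sigma$ into $\Sigma'$ and a crown
$\A_k$ with straps $\cpp$, then
\begin{align*}
V_\Sigma(\vec b;\vec c\,|\vec d\,',\ell)
 &=V_{\Sigma'}(\vec b,\ell;\cp|\vec d\,')\,V_{\A_k}(\cpp|\ell)\,\ell,\\
V_\Sigma(\vec b;\vec c)
 &=\int_0^\infty V_{\Sigma'}(\vec b,\ell;\cp)\,V_{\A_k}(\cpp|\ell)\,\ell\,\dd\ell .
\end{align*}
(ii) \emph{Disk recursion.} If an essential arc cuts $\Sigma$ into $\Sigma'$ and
a polygon $\DD_{k+1}$ containing the straps $\cpp$, then
\[
V_\Sigma(\vec b;\vec c)=\frac12\int_0^\infty
V_{\Sigma'}(\vec b;\cp,\ell)\,V_{\DD_{k+1}}(\cpp,\ell)\,\dd\cosh\ell .
\]
The same holds with the neck lengths of $\Sigma$ and $\Sigma'$ fixed at $\vec d$.

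\smallskip\noindent
(iii) \emph{Crown recursion.} For $0<k<n$,
\begin{align*}
V_{\A_n}(\vec c\,|d)&=\int_\RR V_{\A_{n-k}}\bigl(\cp\big|\,|d-\ell|\bigr)\,
 V_{\A_k}\bigl(\cpp\big|\,|\ell|\bigr)\,\dd\ell,\\
V_{\A_n}(\vec c)&=2\,V_{\A_{n-k}}(\cp)\,V_{\A_k}(\cpp).
\end{align*}
(iv) \emph{Integral formulae.} For $n\geqslant1$ and $n\geqslant 3$ respectively,
\begin{align}
V_{\A_n}(\vec c\,|d)&=\pi^{n-1}\int_0^\infty\cos(\xi d)
 \prod_{i=1}^n\frac{P_{-1/2+\sqrt{-1}\xi}(\cosh c_i)}{\cosh\pi\xi}\,\dd\xi,
 \label{eq:mainA}\\
V_{\DD_n}(\vec c)&=\pi^{n-2}\int_0^\infty\xi\sinh(2\pi\xi)
 \prod_{i=1}^n\frac{P_{-1/2+\sqrt{-1}\xi}(\cosh c_i)}{\cosh\pi\xi}\,\dd\xi.
 \label{eq:mainD}
\end{align}
(v) \emph{Finiteness.} All the volumes $V_\Sigma(\vec b;\vec c)$ and
$V_\Sigma(\vec b;\vec c\,|\vec d)$ are finite, and they are non-increasing in
each $c_i$.
\end{theorem}

Our proof rests on a product formula for $e^S$ (Lemma~\ref{lem:action}). It
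shortens the argument of \cite{HT26} in three places.
\begin{itemize}
\item One change of variable in each flipper gives the measure on $n$-crowns,
for every $n$ at once. This replaces the separate computations of the action and
of the volume form for $\A_1$, and the cutting and regluing along spirals behind
the crown recursion.
\item Disk excision becomes the attaching of an ideal polygon along a single
edge, with no cases according to where the arc ends. Applied to $\A_2$, it gives
$V_{\DD_3}$ without the trigonometry and algebra of
\cite[Appendices~A and~B]{HT26}.
\item A single disk excision from $\A_{n-1}$ gives the Mehler--Fock transform of
$V_{\DD_n}$. No product formula for conical functions and no iterated integral
operators are needed. Neither are the convergence estimates and the finiteness
theorem of \cite{HT25}.
\end{itemize}

Several ideas come from earlier work. For crowned surfaces, Chekhov expresses
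the action through the positions of the tines \cite[Lemma~2.1]{Ch}, and
\cite{HT25} finds the convolution structure of crowns. The use of the
Mehler--Fock transform goes back, through \cite{HT25}, to \cite{MO}. The disk
and crown recursions for $\A_2$ are compared in \cite[Lemma~5.10]{HT26} to prove
the product formula just mentioned. We observe that the same comparison for
$\A_{n-1}$ gives the polygon volume outright. Our treatment of closed curves
follows \cite[Appendix~D]{HT26} (cf.\ \cite{GS24}), with an extra step for a
curve that has no puncture on one side.

No result of \cite{HT25} or \cite{HT26} is assumed. Besides textbook
Teichm\"uller theory, we use classical facts on Legendre functions and
Mirzakhani's polynomiality theorem. They are stated where needed, and
\cite{HT26} uses them too. We do not revisit the arithmetic statements, the
string and dilaton-type equations, or the closed formulae that \cite{HT26}
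deduces from Theorem~\ref{thm:main}.

\subsection*{Organisation of the paper}
Section~\ref{sec:def} recalls the definitions. Section~\ref{sec:action} proves
the product formula for the action. Section~\ref{sec:forms} factorises the
weighted volume form, and Section~\ref{sec:volumes} integrates it to prove
Theorem~\ref{thm:main}.

\section{Flippered surfaces and their moduli spaces}\label{sec:def}

The definitions in this section are those of \cite{HT26}.

\subsection{Anatomy}
Let $\Sigma$ be an oriented surface of genus $g$ with $m$ interior punctures and
$l$ boundary components, where $m+l\geqslant1$. The boundary components carry
$a_1,\dots,a_l\geqslant1$ punctures, $n$ in total. A \emph{flippered surface} $X$
is $\Sigma$ with a complete hyperbolic metric whose boundary consists of
bi-infinite geodesics, called \emph{arches}.
\begin{itemize}
\item An interior puncture is a funnel with \emph{cuff} length $b_i>0$, or a
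cusp, with $b_i=0$.
\item At a boundary puncture, the two arches either have a common perpendicular
of length $c_j>0$, called a \emph{strap}, or are asymptotic, with $c_j=0$. The
end is called a \emph{flipper} in the first case and a \emph{tine} in the second.
\item The closed geodesic homotopic to a boundary component is its \emph{neck}.
\end{itemize}
We write $\calT_\Sigma(\vec b;\vec c)$ for the Teichm\"uller space with given cuff
and strap lengths, and $\calM_\Sigma(\vec b;\vec c)$ for its orbifold quotient by
the pure mapping class group. We append $|\vec d$ when the neck lengths are
fixed too.

The $n$-gon $\DD_n$ is the disk with $n\geqslant3$ boundary punctures, and the
$n$-crown $\A_n$ is the once-punctured disk with $n\geqslant1$ boundary punctures.
Both have trivial mapping class group. The cuff of $\A_n$ is recorded as its
neck, of length $d\geqslant0$. The annulus $\A_{a_1,a_2}$ has a single neck, and for
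it the factor $V_{\Sigma'}$ in Theorem~\ref{thm:main}(i) means
$V_{\A_{a_1}}(\cp|\ell)$.

\subsection{Volume form, action and volume}
The crowned surface $\clip(X)$ is obtained by deleting the largest open
half-plane from each flipper of $X$, so that each flipper becomes two tines.
Choose an ideal triangulation of $\clip(X)$, with arcs spiralling to the cuffs in
a fixed direction. If an arc lifts to the diagonal $z_1z_3$ of the ideal
quadrilateral $z_1z_2z_3z_4$ formed by its two triangles, then its \emph{shear} is
the signed distance between the projections of $z_2$ and $z_4$ to it:
\begin{equation}\label{eq:shear}
s=\pm\log\frac{|z_1-z_2|\,|z_3-z_4|}{|z_2-z_3|\,|z_4-z_1|}.
\end{equation}
The shears are global coordinates for $\clip(X)$, a cuff length is the sum of
the shears of the arcs ending there (with multiplicity), and a change of
triangulation has Jacobian $\pm1$; see \cite{FG,Pe}. We take all volume forms up
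to sign, that is, as measures. Put
\[
t(c):=\sinh^2(c/2).
\]

\begin{definition}[Weil--Petersson volume forms]
On each stratum of Teichm\"uller space where the set of flippers is fixed, let
$\Omega_\Sigma:=\bigwedge\dd s$ be the product over the arcs of a triangulation
of $\clip(X)$. Set
\[
\Omega_\Sigma(\vec b;\vec c):=\Omega_\Sigma\Big/
\Bigl(\bigwedge_i\dd b_i\wedge\bigwedge_{c_j>0}\dd\log t(c_j)\Bigr),
\qquad
\Omega_\Sigma(\vec b;\vec c\,|\vec d):=
\Omega_\Sigma(\vec b;\vec c)\Big/\bigwedge_j\dd d_j .
\]
Here $\omega/\eta$ is the form on a level set determined by
$\omega=\eta\wedge(\omega/\eta)$.
\end{definition}

\begin{definition}[action and volumes]
A maximal geodesic leaving an arch $\alpha_i$ perpendicularly is
\emph{peripheral} if it can be properly homotoped arbitrarily far into a flipper
or tine. The \emph{essential interval} of $\alpha_i$ is the smallest closed
interval containing the base points of all other perpendiculars. Let $\lambda_i$
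be its length, and set
\[
S(X):=\sum_{i=1}^n\Bigl(\frac{\lambda_i}{2}+\log\cosh\frac{c_i}{2}\Bigr),
\qquad
\mu_\Sigma(\,\cdots):=e^{-S}\,\Omega_\Sigma(\,\cdots).
\]
The \emph{generalised Mirzakhani volume} $V_\Sigma(\,\cdots)$ is the integral of
$\mu_\Sigma(\,\cdots)$ over $\calM_\Sigma(\,\cdots)$. As usual, for the
once-punctured torus the orbifold integral includes a factor $\frac12$ for the
elliptic involution.
\end{definition}

\section{A product formula for the generalised Chekhov action}\label{sec:action}

\begin{notation}[arch endpoints]
Lift the arches of each boundary component to a chain of consecutive geodesics
$\alpha_i$ in the upper half-plane $\HH$. Denote their endpoints, in order, by
$\dots,u_i,v_i,u_{i+1},v_{i+1},\dots$, and put $w_i:=|v_i-u_i|$. The strap $c_i$
joins $\alpha_i$ to $\alpha_{i+1}$. For a polygon the chain is cyclic, and we only
require that $\infty$ is not an endpoint. Otherwise the chain is bi-infinite,
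and we put $\infty$ at a fixed point of the boundary holonomy. The holonomy is
then affine, so ratios of Euclidean lengths along the chain are periodic in $i$.
\end{notation}

The distance between two geodesics is given by the usual cross-ratios:
\begin{equation}\label{eq:dist}
t(c_i)=\frac{|u_{i+1}-v_i|\,|v_{i+1}-u_i|}{w_iw_{i+1}},
\qquad
\cosh^2\frac{c_i}{2}=\frac{|u_{i+1}-u_i|\,|v_{i+1}-v_i|}{w_iw_{i+1}}.
\end{equation}

\begin{lemma}[product formula]\label{lem:action}
With one factor for each flipper or tine of $X$,
\[
e^{S(X)}=\prod_i\frac{|v_{i+1}-u_i|}{\sqrt{w_iw_{i+1}}}.
\]
\end{lemma}

\begin{proof}
In the universal cover, a perpendicular from $\alpha_i$ is peripheral exactly
when it meets $\alpha_{i\pm1}$ or escapes through a flipper adjacent to
$\alpha_i$. Hence the essential interval runs between the projections of
$u_{i-1}$ and $v_{i+1}$ to $\alpha_i$. The projection of $z\in\partial\HH$ has
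arclength coordinate $\log(|z-v_i|/|z-u_i|)$, so
\[
e^{\lambda_i}=\frac{|v_i-u_{i-1}|}{|u_i-u_{i-1}|}\cdot
\frac{|v_{i+1}-u_i|}{|v_{i+1}-v_i|}.
\]
Multiply over $i$, and use periodicity to shift the index in the first fraction:
\[
\prod_ie^{\lambda_i}
=\prod_i\frac{|v_{i+1}-u_i|^2}{|u_{i+1}-u_i|\,|v_{i+1}-v_i|}.
\]
By \eqref{eq:dist}, multiplying by $\prod_i\cosh^2(c_i/2)$ turns the denominators
into $w_iw_{i+1}$.
\end{proof}

\section{The weighted volume form and its recursive structure}\label{sec:forms}

\subsection{Flippered $n$-crowns}
The building block is the even function
\[
f_c(x):=\frac{1}{\sqrt{2\cosh x+2\cosh c}}.
\]

\begin{proposition}[crowns carry a product measure]\label{prop:crown}
There are coordinates identifying $\calM_{\A_n}(\vec c)$ with the half-space
$x_1+\dots+x_n\geqslant0$ of $\RR^n$, in which $d=x_1+\dots+x_n$ and
$\mu_{\A_n}(\vec c)=\bigwedge_i f_{c_i}(x_i)\,\dd x_i$. Consequently,
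\begin{equation}\label{eq:conv}
V_{\A_n}(\vec c\,|d)=(f_{c_1}*\dots*f_{c_n})(d),
\qquad
V_{\A_n}(\vec c)=\frac12\prod_{i=1}^n\int_\RR f_{c_i}.
\end{equation}
\end{proposition}

\begin{proof}
Triangulate $\clip(X)$ by joining every tine to the interior puncture, and lift
these arcs to the vertical lines over the points $u_i<v_i\leqslant u_{i+1}$. The
shear along such a line is the logarithm of the ratio of the widths of the two
adjacent triangles. Put
\[
x_i:=\log\frac{w_{i+1}}{w_i},\qquad y_i:=\frac{u_{i+1}-v_i}{\sqrt{w_iw_{i+1}}}.
\]
The $i$-th factor of $e^S$ in Lemma~\ref{lem:action} is $y_i+2\cosh(x_i/2)$, and
\eqref{eq:dist} reads $t(c_i)=y_i\bigl(y_i+2\cosh(x_i/2)\bigr)$. So any
$x_i\in\RR$ and $c_i\geqslant0$ determine a unique $y_i\geqslant0$, and
\begin{equation}\label{eq:y}
\frac{\partial t(c_i)}{\partial y_i}=2y_i+2\cosh\frac{x_i}{2}=\frac1{f_{c_i}(x_i)}.
\end{equation}
A flipper carries two arcs, with shears $x_i/2\pm\log y_i$. Its contribution to
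$e^{-S}\Omega_{\A_n}$ is
\[
\frac{\dd x_i\wedge\dd\log y_i}{y_i+2\cosh(x_i/2)}
=\frac{\dd x_i\wedge\dd y_i}{t(c_i)}
=f_{c_i}(x_i)\,\dd x_i\wedge\dd\log t(c_i).
\]
A tine has $y_i=0$ and carries one arc, with shear $x_i$, so it contributes
$f_0(x_i)\,\dd x_i$. Dividing by the forms $\dd\log t(c_i)$ gives the product
measure. Summing the shears gives $\sum x_i=\pm d$, with a sign fixed by the
spiralling convention. Since $f_c$ is even, we may replace $\vec x$ by $-\vec x$
if necessary.
\end{proof}

\subsection{Excising a disk}
Consider the situation of Theorem~\ref{thm:main}(ii). The arc joins $\alpha_1$ to
$\alpha_{k+1}$, with $k\geqslant2$, and these may be lifts of the same arch. Glue a
half-plane to $X$ along each of $\alpha_2,\dots,\alpha_k$. The result $X'$ is a
flippered surface of type $\Sigma'$, in which the straps $\cpp$ are replaced by a
single strap of length $\ell:=\operatorname{dist}(\alpha_1,\alpha_{k+1})>0$. Let
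$Y\subset\HH$ be the flippered polygon bounded by $\alpha_1,\dots,\alpha_{k+1}$.
Its straps are $(\cpp,\ell)$.

Conversely, take any $X'$ and $Y$ with the same $\ell>0$. There is a unique
orientation-preserving way to align the arches $\alpha_1,\alpha_{k+1}$ of $Y$ with
the two arches of the new flipper. Deleting from this flipper the half-planes
bounded by $\alpha_2,\dots,\alpha_k$ recovers $X$. Thus
\begin{equation}\label{eq:split}
\calT_\Sigma(\vec b;\vec c)\cong\bigsqcup_{\ell>0}
\calT_{\Sigma'}(\vec b;\cp,\ell)\times\calT_{\DD_{k+1}}(\cpp,\ell).
\end{equation}

\begin{proposition}[disk excision]\label{prop:disk}
Under \eqref{eq:split},
\[
\mu_\Sigma(\vec b;\vec c)=
\mu_{\Sigma'}(\vec b;\cp,\ell)\wedge\mu_{\DD_{k+1}}(\cpp,\ell)\wedge\dd t(\ell),
\]
and the same holds with fixed neck lengths.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:action} to $X$, $X'$ and $Y$ in the same chart. The product
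$e^{S(X')}e^{S(Y)}$ consists of the factors of $e^{S(X)}$ and two more, from the
two straps of length $\ell$. By \eqref{eq:dist},
\begin{equation}\label{eq:Ssplit}
e^{S(X')+S(Y)-S(X)}=\frac{|v_{k+1}-u_1|}{\sqrt{w_1w_{k+1}}}\cdot
\frac{|v_1-u_{k+1}|}{\sqrt{w_1w_{k+1}}}=t(\ell).
\end{equation}

Let $R$ be the ideal polygon with vertices $v_1,u_2,v_2,\dots,v_k,u_{k+1}$, and
let $Q$ be the ideal quadrilateral $u_1v_1u_{k+1}v_{k+1}$. Then
\[
\clip(X)=\clip(X')\cup R,\qquad \clip(Y)=Q\cup R,
\]
both glued along the edge $\epsilon=v_1u_{k+1}$. Triangulate $\clip(X')$, $Q$ and
$R$. Let $\Theta$ be the product of the differentials of the shears of $\clip(Y)$
along $\epsilon$ and the diagonals of $R$. (If $k=2$ and $c_1=c_2=0$, then
$R=\epsilon$ is a boundary edge, and we put $\Theta=1$.) The shears along
$\epsilon$ in $\clip(X)$ and in $\clip(Y)$ differ by a function of $X'$ alone.
The diagonal of $Q$ has shear $\pm\log t(\ell)$, by \eqref{eq:shear} and
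\eqref{eq:dist}. Hence
\[
\Omega_\Sigma=\Omega_{\Sigma'}\wedge\Theta,
\qquad
\Omega_{\DD_{k+1}}=\dd\log t(\ell)\wedge\Theta .
\]
Dividing by the cuff and strap differentials of $X$ gives
\[
\Omega_\Sigma(\vec b;\vec c)=\Omega_{\Sigma'}(\vec b;\cp,\ell)\wedge
\dd\log t(\ell)\wedge\Omega_{\DD_{k+1}}(\cpp,\ell),
\]
and \eqref{eq:Ssplit} completes the proof. The neck lengths of $X$ are those of
$X'$, so we may divide both sides by their differentials as well.
\end{proof}

\subsection{Flippered triangles}
The space $\calM_{\DD_3}(\vec c)$ is a point, so $\mu_{\DD_3}(\vec c)$ is the
number $V_{\DD_3}(\vec c)$.

\begin{lemma}\label{lem:triangle}
With $C_i:=\cosh c_i$,
\[
V_{\DD_3}(c_1,c_2,c_3)=\frac{2}{\sqrt{C_1^2+C_2^2+C_3^2+2C_1C_2C_3-1}}.
\]
\end{lemma}

\begin{proof}
The ideal triangle has $S=0$ and no shears, so its volume is $1$, as claimed. By
cyclic symmetry we may now assume that $c_3=\ell>0$. Excise a triangle from
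$\A_2$, leaving $\A_1$. On the slice $d=0$, where $x_1=-x_2=x$,
Propositions~\ref{prop:crown} and~\ref{prop:disk} give
\begin{equation}\label{eq:tri}
f_{c_1}(x)f_{c_2}(x)\,\dd x=V\,f_\ell(0)\,\dd t(\ell)=V\,\dd\cosh\frac\ell2,
\qquad V:=V_{\DD_3}(c_1,c_2,\ell).
\end{equation}
Scale so that $(w_1,w_2,w_3)=(1,q,1)$ with $q=e^x$, and put
\[
R_i:=\frac{\sqrt q}{f_{c_i}(x)}=\sqrt{q^2+2C_iq+1},\qquad A_i:=q+C_i\qquad(i=1,2).
\]
By \eqref{eq:y}, the centres of the semicircles $\alpha_i$ and $\alpha_{i+1}$ are
$R_i/2$ apart. By \eqref{eq:y} for $X'$, those of $\alpha_1$ and $\alpha_3$ are
$\cosh(\ell/2)$ apart. So $2\cosh(\ell/2)=R_1+R_2$, and every $\ell>0$ occurs for
some $q>0$. Substituting this relation into \eqref{eq:tri}, and also squaring
it, we get
\[
2/V=A_1R_2+A_2R_1,\qquad C_3+C_1C_2=A_1A_2+R_1R_2 .
\]
Therefore
\[
(C_3+C_1C_2)^2-4/V^2=(A_1^2-R_1^2)(A_2^2-R_2^2)=(C_1^2-1)(C_2^2-1).\qedhere
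\]
\end{proof}

\subsection{Cutting along a simple closed curve}
This subsection is needed only for parts (i) and (v) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:curve}
Let $\gamma$ be a simple closed curve that bounds neither a disk nor a
once-punctured disk. Let $\ell$ and $\tau$ be its length and twist. Then
\[
\Omega_\Sigma(\vec b;\vec c)=
\Omega_{\Sigma\setminus\gamma}(\vec b,\ell,\ell;\vec c)\wedge\dd\ell\wedge\dd\tau,
\]
where the form of a disconnected surface is the product over its components.
\end{proposition}

\begin{proof}
Two twist parameters differ by a function of the cut surface, so the choice of
$\tau$ is immaterial. We work on $\clip(X)$.

Suppose first that every component of the complement of $\gamma$ contains a
puncture of $\Sigma$, interior or boundary. Join the two sides of $\gamma$ to
punctures by disjoint simple paths. A neighbourhood of $\gamma$ and these paths
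is an annulus bounded by two ideal loops, which may be arches or be isotopic to
each other. Divide the annulus into two triangles by two arcs crossing $\gamma$,
and extend this to a triangulation.

Lift $\gamma$ to the imaginary axis. The vertices of the lifted annulus can be
taken to be $-e^{j\ell}$ and $e^{\tau+j\ell}$, $j\in\ZZ$, with the crossing arcs
joining $-1$ to $e^\tau$ and to $e^{\tau+\ell}$. By \eqref{eq:shear}, their shears
are, up to sign,
\[
2\log\frac{\sinh(\ell/2)}{\cosh((\tau+\ell)/2)}
\qquad\text{and}\qquad
2\log\frac{\sinh(\ell/2)}{\cosh(\tau/2)}.
\]
Put $A=\tanh\frac{\tau+\ell}2$ and $B=\tanh\frac\tau2$. The Jacobian of these two
functions with respect to $(\ell,\tau)$ is $(A-B)\coth\frac\ell2+AB=1$. So the
crossing arcs contribute $\dd\ell\wedge\dd\tau$.

To triangulate the cut surface, replace the crossing arcs by one arc spiralling
to each new cuff. The shears of these two arcs are the new cuff lengths, whose
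differentials are divided out. The triangle inside each ideal loop has its third
vertex moved to $0$ or $\infty$, which changes the shear along the loop by a
function of $(\ell,\tau)$ only. This change disappears on wedging with
$\dd\ell\wedge\dd\tau$. All other shears, cuffs and straps are unchanged, and the
formula follows.

Now suppose that one side of $\gamma$ contains no puncture. That side has
positive genus, so it contains a non-separating curve $\beta$. The case already
proved applies to $\beta$ in $\Sigma$, to $\gamma$ in $\Sigma\setminus\beta$, and to
$\beta$ in $\Sigma\setminus\gamma$. Suppressing the arguments, we get
\[
\Omega_\Sigma(\cdot)=\Omega_{\Sigma\setminus(\beta\cup\gamma)}(\cdot)
\wedge\dd\ell_\beta\wedge\dd\tau_\beta\wedge\dd\ell\wedge\dd\tau
=\Omega_{\Sigma\setminus\gamma}(\cdot)\wedge\dd\ell\wedge\dd\tau.\qedhere
\]
\end{proof}

\section{Mirzakhani volumes}\label{sec:volumes}

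We now prove Theorem~\ref{thm:main}.

\subsection{Neck, disk and crown recursions}
All integrands here are positive, so Tonelli's theorem applies before finiteness
is known.

\begin{proof}[Proof of (i)--(iii)]
For (i), apply Proposition~\ref{prop:curve} to the neck. Cutting does not alter
the chains of lifted arches, so by Lemma~\ref{lem:action} the action of $X$ is
the sum of the actions of the two pieces. The mapping class group of $\Sigma$
maps onto that of $\Sigma'$, with kernel generated by the Dehn twist
$\tau\mapsto\tau+\ell$ \cite[Proposition~3.19]{FM}. Integrating over
$\tau\in\RR/\ell\ZZ$ gives the factor $\ell$ in both formulae.

For (ii), pure mapping classes fix the arc and act trivially on the polygon. So
$\Sigma$ and $\Sigma'$ have the same mapping class group, acting on the first
factor in \eqref{eq:split}. Integrate Proposition~\ref{prop:disk}, using
$\dd t(\ell)=\frac12\,\dd\cosh\ell$.

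Part (iii) follows by grouping the factors in \eqref{eq:conv}, since a
convolution of even functions is even.
\end{proof}

\subsection{The Fourier and Mehler--Fock transforms}
Write $p_\xi(z):=P_{-1/2+\sqrt{-1}\xi}(z)$ for $\xi\in\RR$ and $z\geqslant1$, and
$\tilde h(\xi):=\int_1^\infty h(z)p_\xi(z)\,\dd z$. We use two classical facts.
\begin{itemize}
\item The integral representations of Legendre functions \cite[\S7.4]{Le} give
$|p_\xi(z)|\leqslant p_0(z)$, $0<p_0(z)\leqslant1$, and
\begin{equation}\label{eq:fourier}
\hat f_c(\xi):=\int_\RR f_c(x)\cos(\xi x)\,\dd x
=\frac{\pi\,p_\xi(\cosh c)}{\cosh\pi\xi}.
\end{equation}
\item Mehler--Fock inversion for test functions (\cite[\S2]{Ko}, with
$\alpha=\beta=0$): if $h\in C_c^\infty(1,\infty)$, then $\tilde h$ decays faster
than any power of $\xi$, and
\begin{equation}\label{eq:MF}
h(z)=\int_0^\infty\tilde h(\xi)\,p_\xi(z)\,\xi\tanh\pi\xi\,\dd\xi .
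\end{equation}
\end{itemize}

\begin{proof}[Proof of (iv)]
The convolution in \eqref{eq:conv} is even, continuous and integrable, and its
Fourier transform $\prod_i\hat f_{c_i}$ is integrable. Fourier inversion and
\eqref{eq:fourier} give \eqref{eq:mainA}.

For \eqref{eq:mainD}, fix $c_1,\dots,c_{n-1}$ and put
$W(\cosh\ell):=V_{\DD_n}(c_1,\dots,c_{n-1},\ell)$. Excise $\DD_n$ from $\A_{n-1}$,
leaving $\A_1$. By (ii) and \eqref{eq:conv},
\[
(f_{c_1}*\dots*f_{c_{n-1}})(d)
=\frac12\int_0^\infty f_\ell(d)\,W(\cosh\ell)\,\dd\cosh\ell
\]
for $d\geqslant 0$, and hence for all $d\in\RR$. Integrating over $d$ shows that
$\int_1^\infty Wp_0\,\dd z<\infty$, and that we may take the Fourier transform in
$d$ under the integral sign. By \eqref{eq:fourier}, the result is
\[
\tilde W(\xi)=\frac{2\cosh\pi\xi}{\pi}\prod_{i=1}^{n-1}\hat f_{c_i}(\xi).
\]
This decays exponentially, since $n\geqslant3$. Thus
\[
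G(z):=\int_0^\infty\tilde W(\xi)\,p_\xi(z)\,\xi\tanh\pi\xi\,\dd\xi
\]
is continuous on $[1,\infty)$, and $G(\cosh c_n)$ is the right-hand side of
\eqref{eq:mainD}. For $h\in C_c^\infty(1,\infty)$, formula \eqref{eq:MF} and
Fubini's theorem, justified by the bounds above, give
\[
\int_1^\infty Wh\,\dd z
=\int_0^\infty\tilde W\,\tilde h\;\xi\tanh\pi\xi\,\dd\xi
=\int_1^\infty Gh\,\dd z .
\]
So $W=G$ almost everywhere.

To get equality at every point of $[1,\infty)$, it is enough to show that $W$ is
right-continuous. By Lemma~\ref{lem:triangle}, $V_{\DD_3}$ is continuous and
decreasing in each variable. For $n\geqslant4$, part (ii) gives
\begin{equation}\label{eq:mono}
V_{\DD_n}(\vec c)=\frac12\int_0^\infty
V_{\DD_{n-1}}(c_1,\dots,c_{n-2},\ell)\,V_{\DD_3}(c_{n-1},c_n,\ell)\,\dd\cosh\ell,
\end{equation}
which is right-continuous in $c_n\geqslant0$ by monotone convergence.
\end{proof}

\subsection{Finiteness and monotonicity}
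Let $V^{\mathrm{WP}}_{g,r}$ be the Weil--Petersson volume of the moduli space of
genus $g$ surfaces with $r$ boundaries of prescribed lengths. It is the integral
of $\bigwedge\dd\ell\wedge\dd\tau$, the product being over a pants decomposition
\cite{Wo}. Mirzakhani \cite{Mi} proved that it is a polynomial in the boundary
lengths.

\begin{proof}[Proof of (v)]
For polygons, finiteness follows from \eqref{eq:mainD}. Monotonicity follows from
Lemma~\ref{lem:triangle}, \eqref{eq:mono} and cyclic symmetry.

For crowns, $f_c(x)$ decreases in $c$ and is at most $e^{-|x|/2}$. By
\eqref{eq:conv}, $V_{\A_n}(\vec c\,|d)$ is therefore non-increasing in each $c_i$.
As a function of $d$, it is bounded and has finite moments of all orders. This
settles crowns. By (i), it also settles $\A_{a_1,a_2}$.

Every other surface has $N:=2g-2+m+l>0$. A pair of pants has
$\Omega(b_1,b_2,b_3)=\frac12$, because its cuff lengths are the pairwise sums of
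three shears. Use (i) at every neck, and then Proposition~\ref{prop:curve} along
a decomposition of the remaining surface into $N$ pairs of pants. Writing
$\vec c_j$ for the straps on the $j$-th boundary component, we obtain
\begin{equation}\label{eq:general}
V_\Sigma(\vec b;\vec c\,|\vec d)=2^{-N}\,V^{\mathrm{WP}}_{g,m+l}(\vec b,\vec d)
\prod_{j=1}^l d_j\,V_{\A_{a_j}}(\vec c_j|d_j).
\end{equation}
By the preceding paragraph, this is finite, non-increasing in each $c_i$, and
integrable over $\vec d\in(0,\infty)^l$. Its integral is $V_\Sigma(\vec b;\vec c)$.
\end{proof}

\begin{remark}[normalisation]
The factor $2^{-N}$ in \eqref{eq:general} comes from defining the volume form by
shears. Section~6 of \cite{HT26} works with Mirzakhani's normalisation, in which
a pair of pants has volume $1$. To pass to it, multiply $V_\Sigma$ by $2^N$
whenever $N>0$. The surfaces $\Sigma$ and $\Sigma'$ in (i) and (ii) have the same
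$N$, so Theorem~\ref{thm:main} holds in either normalisation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch} L.~O. Chekhov, \emph{Fool's crowns, trumpets, and Schwarzian},
arXiv:2411.03913.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{FG} V.~V. Fock and A.~B. Goncharov, \emph{Dual Teichm\"uller and
lamination spaces}, Handbook of Teichm\"uller theory, Vol.~I, European
Mathematical Society, 2007, 647--684.

\bibitem{GS24} A.~B. Goncharov and Z.~Sun, \emph{Exponential volumes of moduli
spaces of hyperbolic surfaces}, preprint, 2024.

\bibitem{GS26} A.~B. Goncharov and Z.~Sun, \emph{Mellin transformed exponential
volumes and probabilistic moduli spaces}, arXiv:2610.26580.

\bibitem{HT25} Y.~Huang and I.~Telpukhovskiy, \emph{Moduli spaces of open strings
have polylogarithmic Mirzakhani volumes}, arXiv:2509.09401.

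\bibitem{HT26} Y.~Huang and I.~Telpukhovskiy, \emph{Flippered hyperbolic surfaces
and renormalized volumes of their moduli spaces I}, arXiv:2608.22544.

\bibitem{Ko} T.~H. Koornwinder, \emph{Jacobi functions and analysis on noncompact
semisimple Lie groups}, Special functions: group theoretical aspects and
applications, Reidel, 1984, 1--85.

\bibitem{Le} N.~N. Lebedev, \emph{Special functions and their applications},
Dover, 1972.

\bibitem{MO} MathOverflow, question 402985 and its discussion,
\url{https://mathoverflow.net/q/402985}.

\bibitem{Mi} M.~Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of
moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007),
179--222.

\bibitem{Pe} R.~C. Penner, \emph{Decorated Teichm\"uller theory}, European
Mathematical Society, 2012.

\bibitem{Wo} S.~Wolpert, \emph{On the Weil--Petersson geometry of the moduli space
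of curves}, Amer. J. Math. \textbf{107} (1985), 969--997.

\end{thebibliography}
\end{document}
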